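\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}^b}
\newcommand{\Sing}{\mathbf{Sing}}
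\newcommand{\Cn}{\mathbf C_n}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\BU}{\mathrm B\mathbb U}
\newcommand{\Mv}{\mathcal M^\vee}
\newcommand{\Rlv}{\mathcal R^{\ell,\vee}}
\newcommand{\Phimi}{\Phi^{\mathrm{mi}}}
\newcommand{\Def}{\mathrm{Def}_n}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\title{Matrix factorizations and vanishing cycles\\ on singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ be a section of a line bundle on a scheme $X$. For regular $X$, M.~Pippi identified the $\ell$-adic realization of the dg category of singularities of $(X,s)$ with the sheaf of monodromy-invariant vanishing cycles. We extend this comparison to every scheme of finite type over an excellent regular base and to every section. For all large $n$, these vanishing cycles are the realization of the dg category generated on $X$ by the single matrix factorization $(s,s^{n-1})$ of $s^n$. The result holds for rational motives, and it comes from a d\'evissage theorem for the homotopy K-theory of singular schemes. Neither the power $n$ nor the restriction to one generator can be avoided.

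\medskip
\noindent\textbf{Keywords:} dg categories of singularities, matrix factorizations, vanishing cycles, d\'evissage, motivic and $\ell$-adic realizations
\end{abstract}

\section*{\textsc{Introduction}}

Let $s$ be a section of a line bundle on a scheme $X$. Write $X_0$ for its derived zero locus and $i$ for the embedding of the underlying closed subscheme. Two objects measure how far $s$ is from behaving like a coordinate along $X_0$. One is the sheaf $\Phimi_{(X,s)}$ of monodromy-invariant vanishing cycles. The other is the dg category
\[
\Sing(X,s)=\Coh(X_0)_{\Perf(X)}/\Perf(X_0),
\]
where the numerator consists of the complexes whose direct image on $X$ is perfect. Locally, this is the category of matrix factorizations of $s$. The main theorem of Pippi's thesis (\cite[\S3.4.2]{Pi1}, see also \cite{Pi2}) extends work of A.~Blanc, M.~Robalo, B.~To\"en and G.~Vezzosi \cite{BRTV}. It says that, if $X$ is regular and $s$ is a non-zero-divisor, then
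\begin{equation}\label{star}
i^*\Rlv_X(\Sing(X,s))\simeq\Phimi_{(X,s)}(\Ql(\beta))[-1].\tag{$*$}
\end{equation}
Here $\Rlv_X$ is the $\ell$-adic realization of dg categories and $\Ql(\beta)=\bigoplus_{j\in\Z}\Ql(j)[2j]$.

Regularity enters through Quillen's d\'evissage. In \cite[\S3.7]{Pi1} it is proposed to remove it by showing that
\begin{equation}\label{dev}
\Coh(X_0)_{\Perf(X)}\longrightarrow\Perf(X)_{X_0}\tag{$**$}
\end{equation}
is always a motivic equivalence. Two singular situations have been studied since. On complete intersections, Pippi \cite{Pi3} expresses the realization of \emph{coherent} matrix factorizations through the vanishing cycles of an auxiliary function on a regular scheme. D.~Beraldo and Pippi \cite{BP} state that \eqref{dev} is a motivic equivalence for ramified base changes of a regular scheme over a trait; see however Remark \ref{BPremark}. Matrix factorizations on singular schemes are also known to behave badly with respect to localization \cite{EP} and cyclic homology \cite{Ef1}.

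We show that the comparison holds on arbitrary singular schemes after two changes. We replace $s$ by a power $s^n$, and we keep only the part generated by the evident factorization $s^n=s\cdot s^{n-1}$. Let $nX_0$ be the derived zero locus of $s^n$. Let $\Cn(X,s)\subseteq\Coh(nX_0)_{\Perf(X)}$ be the thick $\Perf(X)$-linear subcategory generated by $\Oc_{X_0}$, and put
\[
\Sing_n(X,s)=\Cn(X,s)/\Perf(nX_0)\ \subseteq\ \Sing(X,s^n).
\]
If $X$ is regular and $n\geq2$, this inclusion is an equality.

\begin{theorem-non}[\ref{main}]
Let $X$ be separated and of finite type over an excellent regular scheme of finite dimension, and let $s$ be any section of a line bundle on $X$. For all large $n$, the direct image $\Cn(X,s)\to\Perf(X)_{X_0}$ is an equivalence on rational motivic realizations, and
\[
i^*\Rlv_X(\Sing_n(X,s))\simeq\Phimi_{(X,s)}(\Ql(\beta))[-1].
\]
\end{theorem-non}

The scheme $X$ need not be reduced, flat over the base, or a local complete intersection. Its singularities need not lie in $X_0$, and the characteristic is arbitrary. Unlike \cite{Pi1}, we only compare the two sides as $\Ql(\beta)$-modules, and do not discuss the action of the realization of $\Sing(X,0)$.

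\subsection*{\textsc{What is in this paper}}

Section \ref{prelim} fixes the notation. Section \ref{cats} shows that $\Cn(X,s)$ commutes with arbitrary base change. The failure of d\'evissage therefore becomes a localizing invariant of $\Perf(X)$.

Section \ref{reduction} reduces the problem to a hypersurface in a regular scheme. The invariant in question is not nil-invariant, so the usual descent arguments for homotopy K-theory do not apply. We prove instead that it does not distinguish a subscheme from the derived zero locus of its equations.

Section \ref{tubes} treats a hypersurface $G=0$ with a function $f$. There $\Cn$ has the K-theory, with support in $f=0$, of the ``tube'' $G+uf^n=0$. For large $n$ we show that the tube and the hypersurface have the same rational homotopy K-theory with support.

Section \ref{comparison} proves the theorem and gives a bound for $n$. Section \ref{remarks} shows that both changes to \eqref{star} are necessary.

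\section{\textsc{Preliminaries and notation}}\label{prelim}

\subsection{\textsc{Some notation}}
\begin{itemize}
\item Schemes are noetherian, separated and of finite Krull dimension. Derived fiber products are written $\times^h$.
\item dg categories are small and taken up to Morita equivalence. If $\Tc$ is linear over $X$ and $Z\subseteq X$ is closed, $\Tc_Z$ is the subcategory of objects supported on $Z$.
\item A \emph{cdga} is a graded-commutative dg ring in which odd elements square to zero. Degrees are homological. We regard a cdga as an $E_\infty$-ring. The Koszul cdga on $f_1,\dots,f_c\in A$ is $\Kos(A;f_1,\dots,f_c)$.
\item $\HK$ is homotopy K-theory \emph{with rational coefficients}, and $\BU_X\in\SH(X)$ is the spectrum representing it.
\end{itemize}

\subsection{\textsc{Invariants of dg categories}}

\begin{defn}
Let $A$ be a cdga or a scheme. An \emph{$A$-invariant} is an $\infty$-functor $E$ from $\Perf(A)$-linear dg categories to complexes of $\Q$-vector spaces which sends exact sequences to fiber sequences, commutes with filtered colimits, and inverts the functors $\Tc\to\Tc\otimes_\Z\Z[\lambda]$. We write $E(B)$ for $E(\Perf(B))$ and $E_*$ for the homotopy groups.
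\end{defn}

The basic example is $\HK$. If $E$ is an $A$-invariant, so is $E(\Tc\otimes_A-)$, and $E$ restricts to a $B$-invariant for every $A\to B$. The fiber of a map of invariants is an invariant.

\begin{lmm}\label{basic}
Let $E$ be an $A$-invariant.
\begin{enumerate}
\item If $B=\bigoplus_{w\geq0}B_w$ is a dg $A$-algebra with an additional grading, with $A$ in weight $0$, then $E(B_0)\simeq E(B)$.
\item If $A=X$ is a scheme, $U\mapsto E(U)$ satisfies Zariski descent.
\item If moreover $\pi:X'\to X$ is proper of finite Tor-dimension and the rank of $\pi_*\Oc_{X'}$ is nowhere zero, then $E(X)\to E(X')$ has a retraction.
\end{enumerate}
\end{lmm}
\begin{proof}
For (1), use the homotopy $B\to B[\lambda]$ which is multiplication by $\lambda^w$ on $B_w$. Part (2) follows from Thomason's localization theorem \cite{TT}. In (3), $\pi_*\pi^*$ is the tensor product with the perfect complex $\pi_*\Oc_{X'}$. Over an open set where this is a bounded complex of free modules, it acts on $E$ as multiplication by its rank. By (2), it acts invertibly on $E(X)$.
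\end{proof}

\subsection{\textsc{Realizations and vanishing cycles}}

We write $\Mv_X$ for the motivic realization of \cite[\S3]{BRTV} and \cite[\S1.5]{Pi1}, with rational coefficients. It sends an $X$-linear dg category $\Tc$ to a $\BU_X$-module whose sections over a smooth $X$-scheme $T$ are $\HK(\Tc\otimes_X\Perf(T))$. By Bott periodicity, these sections detect equivalences. The functor $\Mv_X$ sends exact sequences to fiber sequences and commutes with filtered colimits and direct images. Moreover
\[
\Mv_X(\Perf(X))=\BU_X,\qquad \Mv_X(\Tc_Z)=\Gamma_Z\Mv_X(\Tc),
\]
where $\Gamma_Z=i_*i^!$ for a closed immersion $i:Z\to X$. The spectrum $\BU$ is stable under pullback \cite{Ci}. The homotopy K-theory of a derived scheme is that of its underlying reduced scheme \cite{LT}. For a closed subscheme $Z$ we write $\BU_Z$ also for $i_*\BU_Z$.

In $\ell$-adic statements, we assume as in \cite{Pi1,Pi2} that $\ell$ is invertible and that the $\ell$-adic realization $\mathcal R^\ell$ of \cite{BRTV} is defined over the base. It commutes with the six operations and sends $\BU$ to $\Ql(\beta)$. We have $\Rlv=\mathcal R^\ell\circ\Mv$.

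\begin{defn}[{\cite[\S3.3.2]{Pi1}}]
Let $V\to X$ be the total space of a line bundle, $i_0$ its zero section and $j_0$ the open complement. For a section $s:X\to V$, let $i$ and $j$ be the pullbacks of $i_0$ and $j_0$. For $\mathcal A=\BU$, $\Ql$ or $\Ql(\beta)$, put
\[
\Phimi_{(X,s)}(\mathcal A)=\cofib\bigl(i^*s^*j_{0*}\mathcal A\to i^*j_*\mathcal A\bigr).
\]
\end{defn}

\section{\textsc{The dg categories} $\Sing_n(X,s)$}\label{cats}

\begin{construction}
Let $s$ be a section of a line bundle $\Lc$ on $X$, and let $n\geq2$. There is a closed immersion $\iota:X_0\to nX_0$ over $X$. On Koszul algebras it is multiplication by $s^{n-1}$ in degree $1$. Locally it is the base change of $\Z[t]/t^n\to\Z$ along $t\mapsto s$.

Let $\Cn(X,s)$ be the thick subcategory of $\Coh(nX_0)$ generated by the objects $P\otimes\iota_*\Oc_{X_0}$ with $P\in\Perf(X)$. Its objects have perfect direct image on $X$. It contains $\Perf(nX_0)$, because $\Oc_{nX_0}$ has a filtration with graded pieces $\Lc^{-j}\otimes\iota_*\Oc_{X_0}$ for $0\leq j<n$. We put $\Sing_n(X,s)=\Cn(X,s)/\Perf(nX_0)$.
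\end{construction}

\begin{lmm}\label{basechange}
For every morphism of schemes $X'\to X$, we have $\Cn(X,s)\otimes_X\Perf(X')\simeq\Cn(X',s)$.
\end{lmm}
\begin{proof}
Pullback sends the generator to the generator. So it suffices to see that the complex of sheaves $\mathbb R\mathcal{E}nd_{nX_0}(\Oc_{X_0})$ is quasi-coherent and commutes with base change. This is a local question. The free resolution of $\Z$ over $\Z[t]/t^n$ with differentials $t,t^{n-1},t,\dots$ identifies this complex with $\prod_{j\geq0}\Oc_{X_0}[-j]$, naturally in $X$. Since $\Oc_{X_0}$ is bounded, the product is a direct sum.
\end{proof}

\begin{lmm}\label{regular}
If $X$ is regular, then $\Cn(X,s)=\Coh(nX_0)$.
\end{lmm}
\begin{proof}
The category $\Coh(nX_0)$ is generated by the coherent sheaves $N$ killed by $s$. Such an $N$ is perfect on $X$, so $N\otimes_{\Oc_X}\iota_*\Oc_{X_0}$ lies in $\Cn(X,s)$. This object is the complex $N\otimes\Lc^{-1}\xrightarrow{s}N$, on which the Koszul generator of $\Oc_{nX_0}$ acts by $s^{n-1}$. Both maps are zero, so $N$ is a direct summand.
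\end{proof}

\begin{defn}
The \emph{defect} is the $\Z[t]$-invariant
\[
\Def(\Tc)=\fib\Bigl(\HK\bigl(\Coh(\Z[t]/t^n)\otimes_{\Z[t]}\Tc\bigr)\to\HK(\Tc_{t=0})\Bigr),
\]
where the map is induced by the direct image $\Coh(\Z[t]/t^n)\to\Perf(\Z[t])_{t=0}$.
\end{defn}

A function $f$ on $X$ makes $\Perf(X)$ linear over $\Z[t]$. By the two lemmas, $\Def(X)$ is then the fiber of $\HK(\Cn(X,f))\to\HK(\Perf(X)_{f=0})$.

\section{\textsc{Reduction to hypersurfaces}}\label{reduction}

A.~Efimov \cite{Ef2} has shown that $\A^1$-invariant localizing invariants over $\Q[t]$ need not be truncating in the sense of \cite{LT}. We prove that a form of this property survives for commutative algebras.

\subsection{\textsc{Killing an odd class}}

The following is an algebraic analogue of Connes' Thom isomorphism \cite{Co}.

\begin{prop}\label{odd}
Let $\Lambda=\Z[\eta]/\eta^2$, with $\eta$ of any odd degree and zero differential. For every $\Lambda$-invariant $E$, the map $E(\Lambda)\to E(\Z)$ is an equivalence.
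\end{prop}
\begin{proof}
Let $\Gamma=\bigoplus_{l\geq0}\Z\gamma_l$, with $\gamma_l=x^l/l!$, be the divided power algebra on a variable of degree $|\eta|+1$. Then $\Lambda\otimes\Gamma$, with differential $\eta\,\partial_x$, is a semi-free resolution of $\Z$. Put
\[
N(\Tc)=\fib\bigl(E(\Tc)\to E(\Tc\otimes_\Lambda\Z)\bigr).
\]
If $\Lambda$ acts on $\Tc$ through $\Z$, then $\Tc\otimes_\Lambda\Z=\Tc\otimes_\Z\Gamma$, and $N(\Tc)=0$ by Lemma \ref{basic}(1).

The kernel of $\Perf(\Z)\to\Perf(\Q)$ is $\bigoplus_p\varinjlim_r\Coh(\Z/p^r)$. To prove $N(\Lambda)=0$, it therefore suffices to show that $N$ vanishes on $\Lambda_\Q$ and on each $\Perf(\Lambda)\otimes_\Z\Coh(\Z/p^r)$.

\emph{Step 1: for every $\Lambda_\Q$-invariant $E'$, the complex $E'(\Q)$ is a retract of $E'(\Lambda_\Q)$.}
We have $\Lambda_\Q\simeq\Q\times_{\Q[w]/w^2}\Q$ with $|w|=|\eta|+1$. We apply to this pullback the theorem of M.~Land and G.~Tamme \cite[Theorem 1.3, Remark 1.18]{LT}. It gives an associative $\Lambda_\Q$-algebra $C$ and two maps of $\Lambda_\Q$-algebras $\alpha_0,\alpha_1:\Q\to C$ such that
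\[
E'(\Lambda_\Q)\simeq E'(\Q)\times_{E'(C)}E'(\Q).
\]
Now $\Q\simeq\Lambda_\Q[x]$, with $dx=\eta$, is free on $x$ as an associative algebra. So $\alpha_0$ and $\alpha_1$ are represented by elements $x_0,x_1\in C$ with differential $\eta$. The element $(1-\lambda)x_0+\lambda x_1\in C[\lambda]$ gives a homotopy $E'(\alpha_0)\simeq E'(\alpha_1)$. Hence the first projection of the fiber product has a section.

\emph{Step 2: $N(\Lambda_\Q)=0$.}
For a $\Lambda_\Q$-linear $\Tc$, put $\Tc[\eta']=\Tc\otimes_\Z\Z[\eta']/\eta'^2$, where $|\eta'|=|\eta|$. Let $\Lambda$ act on it through $\eta\mapsto\eta+\eta'$. Setting $\eta'=0$ is a $\Lambda$-linear functor $\Tc[\eta']\to\Tc$, so
\[
E'(\Tc)=\fib\bigl(E(\Tc[\eta'])\to E(\Tc)\bigr)
\]
is an invariant. Giving $\eta+\eta'$ weight $0$ and $\eta'$ weight $1$ shows that $E'(\Lambda_\Q)=0$. By Step 1, $E'(\Q)=0$. But $E'(\Q)=N(\Lambda_\Q)$.

\emph{Step 3: the torsion part.}
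Put $\bar\Lambda=\Lambda/p^r$ and $E'=N(-\otimes_{\Z/p^r}\Coh(\Z/p^r))$. This is a $\bar\Lambda$-invariant, and $E'(\bar\Lambda\otimes\Gamma)=E'(\Z/p^r)=0$. We must show that $E'(\bar\Lambda)=0$.

For a power $q$ of $p$, let $\Gamma_q\subseteq\Gamma\otimes\Z_{(p)}$ be the $\Z_{(p)}$-span of the elements $\gamma_l\gamma_q^j$ with $l<q$ and $j\geq0$. It contains $\gamma_l$ for all $l<2q$, since $\binom lq$ is prime to $p$ for $q\leq l<2q$. Hence $\Gamma_q$ is a subring stable under $\partial_x$. These subrings increase with $q$, and $\bar\Lambda\otimes\Gamma=\varinjlim_q\bar\Lambda\otimes\Gamma_q$.

The element $y=\gamma_q^{p^r}$ is a cycle of $\bar\Lambda\otimes\Gamma_q$. Over $\bar\Lambda[y]$, this algebra has the basis $\gamma_l\gamma_q^j$ with $l<q$ and $j<p^r$. The basis elements have even degree, and the differential is strictly triangular on them. So extension followed by restriction of scalars acts as multiplication by $qp^r$ on $E'(\bar\Lambda[y])\simeq E'(\bar\Lambda)$. Thus $E'_*(\bar\Lambda)\to E'_*(\bar\Lambda\otimes\Gamma_q)$ is injective for every $q$. The colimit of the targets is zero, so $E'(\bar\Lambda)=0$.
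\end{proof}

\subsection{\textsc{Derived thickenings}}

\begin{context}
In the rest of this section, $Q$ is a regular domain and $Y=\Spec Q$.
\end{context}

\begin{construction}
A $\Z$-graded ring $P$ gives a cdga $P^\sh$ with zero differential, with $P_w$ in degree $2w$. This comes from the symmetric monoidal functor
\[
\Perf(B\Gm)\to\Perf(\Z),\qquad (M_w)_w\mapsto\textstyle\bigoplus_wM_w[2w].
\]
Let $Z$ be a $\Gm$-invariant subscheme of $\PP(V)\times\Spec P$, where $P$ is noetherian and $V$ is a graded free $\Z$-module of finite rank. Put
\[
\Perf(Z^\sh)=\Perf([Z/\Gm])\otimes_{\Perf(B\Gm)}\Perf(\Z).
\]
This category is $P^\sh$-linear, and it equals $\Perf(A^\sh)$ when $Z=\Spec A$.

Parts (2) and (3) of Lemma \ref{basic} hold for $Z^\sh$, with invariant open sets and equivariant morphisms. The proofs are the same. Indeed, $Z$ is covered by invariant affine opens, and the localization theorem holds equivariantly \cite{KR}. On small invariant affine opens, an equivariant perfect complex is a bounded complex of sums of twists of $\Oc$, and twists become even shifts.
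\end{construction}

\begin{prop}\label{injective}
Let $R$ be a cdga over $Q$ in degrees $\geq0$. For every $Q$-invariant $E$, the map $E_*(R)\to E_*(H_0R)$ is injective.
\end{prop}
\begin{proof}
By adjoining polynomial variables in even degrees and exterior variables in odd degrees \cite[\S2.1]{Av}, we may replace $R$ by a semi-free cdga. By a filtered colimit, we may assume that $R=Q[x_1,\dots,x_m]$, where $dx_{j+1}$ lies in $R_j=Q[x_1,\dots,x_j]$.

Let $P_j$ be the quotient of the graded ring $R_j$ by the odd variables. It is a polynomial ring over $Q$, which we grade by half the degree. Let $J_j\subseteq P_j$ be the homogeneous ideal generated by the images of $dx_1,\dots,dx_j$. Then $R_j\to(P_j/J_j)^\sh$ is a map of cdgas.

A \emph{model} of $P_j$ is an integral invariant closed subscheme $Z$ of some $\PP(V)\times\Spec P_j$ which is birational to $\Spec P_j$. Blow-ups of non-zero homogeneous ideals are models, and any two models are dominated by a third. Let $D_j(Z)\subseteq Z$ be the closed subscheme defined by $J_j$. We prove the following by induction on $j$.

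\begin{quote}
$(\mathrm I_j)$ For every model $Z$ of $P_j$ and every $R_j$-invariant $E'$, the map $E'_*(R_j)\to E'_*(D_j(Z)^\sh)$ is injective.
\end{quote}

If this holds for a model, it holds for every model that it dominates. The case $j=0$ is Lemma \ref{basic}(3), since $Q$ is regular. Assume $(\mathrm I_j)$, and let $E'$ be an $R_{j+1}$-invariant. Applying $(\mathrm I_j)$ to $E'(R_{j+1}\otimes_{R_j}-)$, we find that
\begin{equation}\label{step}
E'_*(R_{j+1})\longrightarrow E'_*\bigl(R_{j+1}\otimes_{R_j}\Perf(D_j(Z)^\sh)\bigr)
\end{equation}
is injective for every model $Z$ of $P_j$. As $R_{j+1}$ is semi-free over $R_j$, its derived tensor products with cdgas are the ordinary ones.

\emph{Suppose that $x_{j+1}$ is even.} Then $dx_{j+1}$ maps to zero in $P_j$. So the target of \eqref{step} is $E'_*(D_{j+1}(Z\times\A^1)^\sh)$, and $(\mathrm I_{j+1})$ holds for the models $Z\times\A^1$.

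Let $Z'$ be any model of $P_{j+1}$. We flatten it by Raynaud's method \cite{Ra}. Its closure in $\PP(V)\times\PP^1\times\Spec P_j$ is flat over a dense invariant open $U\subseteq\Spec P_j$. This gives an equivariant map from $U$ to a Hilbert scheme of $\PP(V)\times\PP^1$, which is equivariantly projective. The closure $Z$ of its graph is a model of $P_j$. The universal family over $Z$ is flat with integral generic fiber, hence integral. Its part $Z''$ over $\A^1\subset\PP^1$ is therefore a model of $P_{j+1}$ which dominates $Z'$ and $Z\times\A^1$.

Since $Z''$ is flat and $Z\times\A^1$ is smooth over $Z$, the birational map $Z''\to Z\times\A^1$ has finite Tor-dimension. By flatness again, $D_{j+1}(Z'')\to D_{j+1}(Z\times\A^1)$ is a derived base change of it. Lemma \ref{basic}(3) gives $(\mathrm I_{j+1})$ for $Z''$, and hence for $Z'$.

\emph{Suppose that $x_{j+1}$ is odd.} Then $P_{j+1}=P_j$ and $J_{j+1}=J_j+(h)$, where $h$ is the image of $dx_{j+1}$. We may assume that $J_j$ and $J_{j+1}$ are locally principal on $Z$. It suffices to show that $E'$ inverts
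\[
R_{j+1}\otimes_{R_j}\Perf(D_j(Z)^\sh)\longrightarrow\Perf(D_{j+1}(Z)^\sh).
\]
By Zariski descent we may replace $Z$ by an invariant affine open $\Spec A$ on which $J_j=(g)$ with $g$ homogeneous, and either $h\in(g)$ or $g\in(h)$. We drop the superscript $\sh$. The functor is induced by
\[
\Kos(A/g;h)\longrightarrow A/(g,h).
\]
If $h\in(g)$, this is $(A/g)\otimes\Lambda\to A/g$. Otherwise $h\neq0$ and $g=ch$ with $c$ homogeneous. If $g=0$, the map is a quasi-isomorphism, since $A$ is a domain. If $g\neq0$, its source is resolved by $\Kos(A;g,h)$, with generators $\theta_g$ and $\theta_h$. The cycle $\eta=\theta_g-c\theta_h$ identifies this cdga with $\Kos(A;h)\otimes\Lambda$, so the map is equivalent to $(A/h)\otimes\Lambda\to A/h$. In each case $E'$ inverts it, by Proposition \ref{odd}. This proves $(\mathrm I_{j+1})$.

Finally, take $j=m$ and $Z=\Spec P_m$. Then $E_*(R)\to E_*((P_m/J_m)^\sh)$ is injective. The $Q$-algebra $P_m/J_m$ has weights $\geq0$, and its weight $0$ part is $H_0R$. We conclude by Lemma \ref{basic}(1).
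\end{proof}

\begin{cor}\label{derived}
Let $I\subseteq Q$ be a non-zero ideal, and let $R$ be a cdga over $Q$ in degrees $\geq0$ with $H_0R=Q/I$. Let $E$ be a $Q$-invariant.
\begin{enumerate}
\item If $Y'\to Y$ is a morphism such that $I$ defines an effective Cartier divisor $D'$ on $Y'$, then $E(Y'\times_Y^h\Spec R)\simeq E(D')$.
\item $E(R)\simeq E(Q/I)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), we may assume that $R$ is semi-free and, by Zariski descent, that $Y'=\Spec Q'$ and $IQ'=(G)$. Put $R'=Q'\otimes_QR$, so that $H_0R'=Q'/G$. An element of $R'$ with differential $G$ gives maps $\Kos(Q';G)\to R'\to Q'/G$ whose composite is a quasi-isomorphism. So $E_*(R')\to E_*(Q'/G)$ is surjective. It is injective by Proposition \ref{injective}.

For (2), let $Y'$ be the blow-up of $I$. By (1), applied to $R$ and to $Q/I$, the invariant
\[
\fib\bigl(E(-\otimes_QR)\to E(-\otimes_QQ/I)\bigr)
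\]
vanishes on $Y'$. By Lemma \ref{basic}(3) it vanishes on $Y$.
\end{proof}

\subsection{\textsc{Reduction of codimension}}

\begin{prop}\label{codim}
Let $I=(g_1,\dots,g_c)\neq0$, and let $D\subset\PP^{c-1}_Y$ be the hypersurface $\sum g_lT_l=0$. For every $Q$-invariant $E$, the complex $E(Q/I)$ is a retract of $E(D)$.
\end{prop}
\begin{proof}
Let $\widetilde X=\Spec\Kos(Q;g_1,\dots,g_c)$. By Corollary \ref{derived}, $E(Q/I)\simeq E(\widetilde X)$. Consider Orlov's correspondence \cite{Or}
\[
\widetilde X\xleftarrow{\ p\ }\PP^{c-1}_{\widetilde X}\xrightarrow{\ k\ }D.
\]
It suffices to show that the $Y$-linear functor $k_*p^*$ on perfect complexes has $p_*k^!$ as a left inverse. The correspondence is the derived base change of the one for $Y=\A^c_\Z$ with its coordinates, so we may assume that we are in this case. Then $\widetilde X=\Spec\Z$, and $k$ is the zero section of the bundle $\Omega^1(1)$ on $\PP^{c-1}_\Z$. Thus $k^!k_*\Oc$ has cohomology sheaves $\Omega^l(l)$, and these have no cohomology for $l>0$.
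\end{proof}

\section{\textsc{Hypersurfaces and their tubes}}\label{tubes}

\begin{construction}
Let $G$ and $f$ be functions on a scheme $Y$, and let $n\geq2$. Consider the closed subschemes
\[
D=\{G=0\}\subseteq Y,\qquad H=\{G+uf^n=0\}\subseteq\A^1_Y,\qquad \overline H=\{vG+uf^n=0\}\subseteq\PP^1_Y.
\]
Thus $H$ is the open subset $v\neq0$ of $\overline H$, and $D$ is the fiber $u=0$. We call $H$ the \emph{tube}: it is an algebraic model of the region $|G|\leq|f|^n$. Put
\[
\Theta_n(Y)=\fib\bigl(\HK(\Perf(H)_{f=0})\to\HK(\Perf(D)_{f=0})\bigr).
\]
For a $Y$-scheme $Y'$, we define $\Theta_n(Y')$ using the pullbacks of $G$ and $f$.
\end{construction}

\subsection{\textsc{The defect of a hypersurface}}

\begin{context}
In this subsection $Y$ is affine and regular, and $G$ and $f$ are non-zero-divisors.
\end{context}

Let $Z=nD_0$ be the derived zero locus of $(G,f^n)$ in $Y$. Then $q:\overline H\to Y$ is the derived blow-up of $Z$, that is, the derived pullback of the blow-up of the origin in $\A^2_\Z$. Let $k:\PP^1_Z\to\overline H$ be the exceptional divisor and $p:\PP^1_Z\to Z$ the projection. Put $\Upsilon=k_*p^*$. By base change, $\Upsilon$ followed by restriction to $D$ is the direct image along $Z\to D$.

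When $(G,f^n)$ is a regular sequence, part (1) of the next lemma is Orlov's theorem \cite{Or}. In that case part (2) follows from Lemma \ref{regular} and Pippi's description of coherent matrix factorizations \cite{Pi3}.

\begin{lmm}\label{orlov}
The functor $\Upsilon$ induces equivalences
\[
(1)\quad\Sing(Z)\simeq\Sing(\overline H),\qquad\qquad(2)\quad\Coh(Z)/\Cn(D,f)\simeq\Sing(H),
\]
where $\Sing(-)=\Coh(-)/\Perf(-)$.
\end{lmm}
\begin{proof}
By the formula for derived blow-ups \cite[\S3]{Kh}, the functors $\Oc(-1)\otimes\Upsilon$ and $q^*$ are fully faithful and give a semi-orthogonal decomposition of the quasi-coherent complexes on $\overline H$. The maps $k$, $p$ and $q$ are proper and quasi-smooth. So these functors and their adjoints preserve both $\Coh$ and $\Perf$, and the decomposition passes to $\Sing(\overline H)$. Since $\Sing(Y)=0$, this proves (1).

The complement of $H$ in $\overline H$ is $nY_0=\{f^n=0\}\subset Y$, embedded at $v=0$ by a map $r$. Hence $\Sing(H)$ is the quotient of $\Sing(\overline H)$ by the objects $r_*N$ with $N\in\Coh(nY_0)$. Let $\rho:Z\to nY_0$ be the inclusion.

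In the blow-up of $\A^2_\Z$, the total transform of an axis is the union of its strict transform and the exceptional curve. By base change we get a triangle
\[
\Oc_{\{v=0\}}\xrightarrow{\ G\ }\Oc\longrightarrow\Oc_{\PP^1_Z}
\]
on $\overline H\times_Y^hnY_0$. Tensor it with $N$ and push forward to $\overline H$. This gives a triangle
\[
r_*N\longrightarrow q^*N\longrightarrow\Upsilon\rho^*N.
\]
The middle term is perfect, because $N$ is perfect on $Y$. So under (1), the objects $r_*N$ correspond to the objects $\rho^*N[-1]$. By Lemma \ref{regular} for $Y$, the latter generate the same thick subcategory of $\Coh(Z)$ as $\rho^*\Oc_{Y_0}=\Oc_{D_0}$. This is $\Cn(D,f)$.
\end{proof}

\begin{prop}\label{hypersurface}
$\Def(D)\simeq\Theta_n(Y)$.
\end{prop}
\begin{proof}
The open subset $f\neq0$ of $H$ is isomorphic to that of $Y$, so it is regular. Together with Lemma \ref{orlov}, this gives a map of exact sequences
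\[
\begin{array}{ccccc}
\Cn(D,f)&\longrightarrow&\Coh(Z)&\longrightarrow&\Sing(H)\\
\downarrow&&\downarrow&&\|\\
\Perf(H)_{f=0}&\longrightarrow&\Coh(H)_{f=0}&\longrightarrow&\Sing(H),
\end{array}
\]
whose vertical arrows are $M\mapsto(\Upsilon M)|_H$. The middle one is pullback to $\A^1_Z$ followed by the direct image to $H$, and $\A^1_Z$ is the derived zero locus of $f^n$ in $H$. It is an equivalence on non-connective K-theory, by the theorem of the heart for noetherian hearts \cite{Ba,AGH} and by Quillen's homotopy and d\'evissage theorems \cite{Qu}. So the left arrow is an equivalence on K-theory too.

The same holds over every $\A^m_Y$, and the left arrow commutes with this base change by Lemma \ref{basechange}. Hence it is an equivalence on $\HK$. Its composite with restriction to $D$ is the direct image $\Cn(D,f)\to\Perf(D)_{f=0}$.
\end{proof}

\subsection{\textsc{Thin tubes}}

We now show that $\Theta_n$ vanishes for large $n$. This is a motivic counterpart of the theorems of R.~Huber \cite{Hu} and K.~Ito \cite{It} on the \'etale cohomology of small tubular neighbourhoods in rigid geometry.

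Call divisors $W_1,\dots,W_r$ on a scheme $W$ \emph{transverse} if, for every $J\subseteq\{1,\dots,r\}$, the \emph{stratum} $W_J=\bigcap_{l\in J}W_l$ is regular of codimension $|J|$ or empty. This includes the regularity of $W=W_\emptyset$. A morphism $\phi:W'\to W$ is \emph{transverse} if the $\phi^{-1}W_l$ are transverse divisors on $W'$.

\begin{lmm}\label{snc}
In this situation, let $\mathcal S\subseteq\SH(W)$ be the thick subcategory generated by the $\BU_{W_J}$. Let $C$ be a union of some of the $W_l$, with open complement $\mu$. Then $\Gamma_C$ and $\mu_*\mu^*$ preserve $\mathcal S$, and on $\mathcal S$ they commute with transverse pullback.
\end{lmm}
\begin{proof}
By the localization triangle, the two assertions are equivalent. The functor $\mu_*\mu^*$ is the composite of the functors for the individual divisors, so we may assume $C=W_l$. If $l\in J$, then $\Gamma_C\BU_{W_J}=\BU_{W_J}$. Otherwise, by Quillen's d\'evissage, the direct image of perfect complexes gives $\BU_{W_{J\cup\{l\}}}\simeq\Gamma_C\BU_{W_J}$. This direct image commutes with transverse pullback, by Tor-independence.
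\end{proof}

Note that $\mathcal S$ contains $\BU_B$ for every union of strata $B$, by descent for closed covers.

\begin{lmm}\label{monomial}
Let $y_1,\dots,y_r$ be functions defining transverse divisors on $Y$. Suppose that $G$ and $f$ are unit multiples of monomials $y^a$ and $y^b$. If $nb_l>a_l$ whenever $b_l>0$, then $\Theta_n(T)=0$ for every smooth $Y$-scheme $T$.
\end{lmm}
\begin{proof}
Rescaling $u$, we may assume that $G=y^a$ and $f=y^b$. Let $\mu:\A^1_Y\to\PP^1_Y$ be the inclusion, and put $\Psi=\Gamma_{f=0}\,\mu_*\mu^*$. Let $\Kc_Y\in\SH(Y)$ be the direct image of $\Psi\fib(\BU_{\overline H}\to\BU_D)$. Its sections over $T$ are $\Theta_n(T)$, so we must show that $\Kc_Y=0$.

\emph{Step 1: $\Kc_Y$ is the pullback of $\Kc_{\A^r_\Z}$ along $\phi=(y_1,\dots,y_r)$.}
We form all schemes over $\A^r_\Z$. By proper base change, it suffices to show that $\Psi$ commutes with $\phi^*$ on $\BU_D$ and on $\BU_{\overline H}$. Equip $\PP^1\times\A^r_\Z$ with the divisors of $y_1,\dots,y_r,u,v$. The closed subsets $D$ and $\overline H\cap\{f=0\}$ are unions of strata, so Lemma \ref{snc} applies to them. It remains to treat
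\[
M=\fib\bigl(\BU_{\overline H}\to\BU_{\overline H\cap\{f=0\}}\bigr).
\]
There is a sequence $W\to\A^r_\Z$ of blow-ups of codimension $2$ strata, all lying over $f=0$, which makes the ideal $(y^a,y^{nb})$ invertible \cite{Go}. Blowing up a stratum commutes with transverse base change and preserves transversality. So $W\times_{\A^r_\Z}Y\to W$ is transverse.

The pair $[-y^a:y^{nb}]$ defines a proper map $h:W\to\overline H$ which is an isomorphism over $f\neq0$. Hence $M\simeq h_*\fib(\BU_W\to\BU_{W\cap\{f=0\}})$. The preimages in $W$ of $f=0$ and $v=0$ are unions of boundary divisors. We conclude by Lemma \ref{snc} on $W$ and proper base change for $h$.

\emph{Step 2: induction on $r$.}
If $b=0$, and in particular if $r=0$, there is nothing to prove. By Step 1 we may take $Y=\A^r_\Z$. By induction, $\Kc_Y$ vanishes wherever some $y_l$ is a unit. So it is supported on the origin, and it suffices to show that its direct image on $\Spec\Z$ vanishes. In other words, we need $\Theta_n(\Spec B[y])=0$ for every smooth $\Z$-algebra $B$.

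Suppose that $b_l=0<a_l$ for some $l$. Give $y_l$ weight $1$, give $u$ weight $a_l$, and give everything else weight $0$. The coordinate rings of $H$ and $D$ are then graded. They have the same weight $0$ part, which contains $f$. So Lemma \ref{basic}(1) applies.

Otherwise $G+uf^n=y^a(1+uy^{nb-a})$, and $y^{nb-a}$ vanishes wherever $f$ does. Then $H$ and $\A^1_D$ agree near $f=0$, and we conclude by excision and homotopy invariance.
\end{proof}

\begin{prop}\label{thin}
Let $G$ and $f$ be functions on an excellent scheme $Y$. There is an $n_0$ such that $\Theta_n(T)=0$ for all $n\geq n_0$ and all smooth $Y$-schemes $T$.
\end{prop}
\begin{proof}
We use three facts about the h-topology on schemes of finite type over $Y$.
\begin{itemize}
\item Given such a scheme and a nowhere dense closed subset, there is an h-cover by regular schemes on which the subset becomes a strict normal crossings divisor or is empty. This is Gabber's local uniformization theorem (\cite[Expos\'e VII]{ILO}, \cite[\S4.1]{CD}).
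\item Rational homotopy K-theory satisfies descent for h-hypercovers \cite[\S14.3]{CD}.
\item There is an $m$ such that $H^l_h(Y,\mathcal F)=0$ for all $l>m$ and all h-sheaves of $\Q$-vector spaces $\mathcal F$ (\cite[\S3.4]{Vo}, see also \cite{GL}).
\end{itemize}
By the first fact, there is an h-hypercover $Y_\bullet\to Y$ in which each $Y_l$ is a finite disjoint union of schemes of three kinds: those on which $f=0$, those on which $G=0$, and those on which $G$ and $f$ are monomial as in Lemma \ref{monomial}.

In the first two cases, the functions on $H$ are graded by the degree in $u$, with weight $0$ part the functions on $D$. So $\Theta_n$ vanishes there for all $n$, after any base change. Choose $n_0$ so that Lemma \ref{monomial} applies to the finitely many remaining components in simplicial degrees $\leq m$. Then $\Theta_n(Y_l\times_YT)=0$ for $l\leq m$ and $n\geq n_0$.

The complex of free h-sheaves $\Q(Y_\bullet)$ resolves $\Q(Y)$. Let $C$ be its brutal truncation in degrees $\leq m$. The cone of $C\to\Q(Y)$ has the form $\mathcal F[m+1]$ for a sheaf $\mathcal F$. By the third fact, $C\to\Q(Y)$ has a section in the derived category.

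By the second fact, $Y'\mapsto\Theta_n(Y'\times_YT)$ is an object of this derived category, and the maps from $\Q(Y')$ to it are given by its value on $Y'$. There are no non-zero maps of any degree from $C$ to it. Hence there are none from $\Q(Y)$, that is, $\Theta_n(T)=0$.
\end{proof}

\section{\textsc{The comparison theorem}}\label{comparison}

\subsection{\textsc{Vanishing cycles and the Gysin map}}

\begin{prop}\label{gysin}
Let $s$ be a section of a line bundle on any scheme $X$, and let $\mathfrak i:X_0\to X$ be its derived zero locus. Then
\[
\cofib\Bigl(\Mv_X(\Perf(X_0))\xrightarrow{\ \mathfrak i_*\ }\Mv_X(\Perf(X)_{X_0})\Bigr)\simeq i_*\Phimi_{(X,s)}(\BU)[-1].
\]
\end{prop}
\begin{proof}
Compare the localization triangle for $i$ with the pullback along $s$ of the one for $i_0$. Their middle terms agree. So the right-hand side is the cofiber of the base change map
\[
e:s^*i_{0*}i_0^!\BU_V\longrightarrow i_*i^!\BU_X.
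\]
Derived base change gives a commutative square of $V$-linear functors
\[
\begin{array}{ccc}
\Perf(X)&\xrightarrow{\ i_{0*}\ }&\Perf(V)_{i_0(X)}\\
\downarrow&&\downarrow\\
\Perf(X_0)&\xrightarrow{\ \mathfrak i_*\ }&\Perf(X)_{X_0},
\end{array}
\]
where $V$ acts on the lower row through $s$. Apply $\Mv_V$ and the adjunction $(s^*,s_*)$. In the resulting square in $\SH(X)$, the right arrow is $e$. The upper arrow is an equivalence, by the Thom isomorphism in homotopy K-theory. The left arrow is $s^*i_{0*}\BU_X\to\Mv_X(\Perf(X_0))=i_*\BU$, which is an equivalence by base change for closed immersions. Hence $e$ is identified with $\Mv_X(\mathfrak i_*)$.
\end{proof}

\subsection{\textsc{The main theorem}}

\begin{thm}\label{main}
Let $X$ be of finite type over an excellent regular scheme $S$, and let $s$ be a section of a line bundle $\Lc$ on $X$. There is an $n_0\geq2$ such that the following hold for all $n\geq n_0$.
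\begin{enumerate}
\item The direct image induces an equivalence $\Mv_X(\Cn(X,s))\simeq\Mv_X(\Perf(X)_{X_0})$.
\item There is an equivalence of $\BU_X$-modules
\[
\Mv_X(\Sing_n(X,s))\simeq i_*\Phimi_{(X,s)}(\BU)[-1].
\]
\item There is an equivalence of $\Ql(\beta)$-modules
\[
\Rlv_X(\Sing_n(X,s))\simeq i_*\Phimi_{(X,s)}(\Ql(\beta))[-1].
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{basechange}, assertion (1) is local on $X$. So we may assume that $X=\Spec Q/I$ for an excellent regular domain $Q$, that $\Lc$ is trivial, and that $s$ is the restriction of some $f\in Q$. Replacing $(Q,I,f)$ by $(Q[t],I+(t-f),t)$, we may assume that $I$ and $f$ are non-zero. Put $Y=\Spec Q$.

Every smooth $X$-scheme is Zariski locally of the form $T\times_YX$ with $T$ smooth over $Y$. We must therefore show that $\Def(T\times_YX)=0$ for all such $T$.

Apply Proposition \ref{codim} to the $Q$-invariant $\Def(\Perf(T)\otimes_Q-)$. It shows that $\Def(T\times_YX)$ is a retract of $\Def(T\times_YD)$, where $D\subset\PP^{c-1}_Y$ is a hypersurface independent of $T$. On each standard chart of $\PP^{c-1}_Y$, the hypersurface $D$ is defined by a non-zero function $G$. Choose $n_0$ so that Proposition \ref{thin} holds for $(G,f)$ on all these charts.

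Let $T'$ be an affine open of $\PP^{c-1}_T$ lying over one chart. It is regular, and $G$ and $f$ are non-zero-divisors on it. By Proposition \ref{hypersurface}, the defect of $\{G=0\}\subset T'$ is $\Theta_n(T')$, which vanishes for $n\geq n_0$. By Zariski descent, $\Def(T\times_YD)=0$. This proves (1).

By (1), $\Mv_X(\Sing_n(X,s))$ is the cofiber of the direct image
\[
\Mv_X(\Perf(nX_0))\longrightarrow\Mv_X(\Perf(X)_{X_0}).
\]
By additivity, applied to the filtration of $\Oc_{nX_0}$, this map is the composite
\[
\mathfrak i_*\circ\Bigl(\sum_{j=0}^{n-1}[\Lc^{-j}]\Bigr)\circ\iota^*.
\]
The map $\iota^*$ is an equivalence, because $X_0$ and $nX_0$ have the same underlying reduced scheme. The middle factor is locally multiplication by $n$, so it is an equivalence too. Proposition \ref{gysin} now gives (2). Applying $\mathcal R^\ell$ gives (3).
\end{proof}

\begin{rmk}\label{bound}
The exponent can be read off from a resolution. In the local notation of the proof, let $Y'\to Y$ be a regular alteration on which $I$ and $f$ define divisors $D'=\sum a_lW_l$ and $\sum b_lW_l$, with the $W_l$ transverse. Then the theorem holds for every $n\geq2$ with
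\[
n>\max_{b_l>0}\,a_l/b_l.
\]
Indeed, by Lemma \ref{basic}(3) and Corollary \ref{derived}(1), $\Def(T\times_YX)$ is a retract of $\Def(T\times_YD')$. The latter vanishes by Proposition \ref{hypersurface}, Lemma \ref{monomial} and Zariski descent.
\end{rmk}

We deduce a form of the theorem of \cite{BRTV} for arbitrary proper schemes over a trait.

\begin{cor}\label{trait}
Let $S$ be an excellent strictly henselian trait, with uniformizer $\pi$, closed point $i_\sigma:\sigma\to S$ and inertia group $I$. Let $p:X\to S$ be any proper morphism. For all large $n$,
\[
i_\sigma^*\Rlv_S(\Sing_n(X,\pi))\simeq p_{\sigma*}\Phi_p(\Ql(\beta))^{\mathrm hI}[-1].
\]
\end{cor}
\begin{proof}
Push Theorem \ref{main}(3) forward along $p$. The identification of $p_{\sigma*}\Phimi_{(X,\pi)}$ with $p_{\sigma*}\Phi_p^{\mathrm hI}$ is made in \cite[\S3.3.2]{Pi1}, where $X$ is not assumed to be regular.
\end{proof}

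\section{\textsc{Some remarks on the choice of the category}}\label{remarks}

The first example shows that no exponent works for all $X$.

\begin{ex}
Let $X=\Spec\CC[x,y,z]/(xy-z^m)$ and $s=z$. We claim that the theorem fails for $2\leq n\leq m$. Put $A=\CC[x,y]/(xy)$. For these $n$ we have $nX_0=\Spec A[z]/z^n$, so
\[
\Sing_n(X,z)\simeq\Sing(\CC[z]/z^n)\otimes_\CC A.
\]
By Lemma \ref{basic}(1), its realization over $\CC$ is that of $\Sing(\CC[z]/z^n)$. By d\'evissage, this is the cofiber of multiplication by $n$ on $\BU_\CC$, which is zero.

On the other hand, $\mathbb R\Gamma(X_0,\Phimi_{(X,z)}(\Ql))[-1]$ is the cofiber of
\[
\mathbb R\Gamma(X_0,\Ql)(-1)[-2]\longrightarrow\mathbb R\Gamma_{X_0}(X,\Ql).
\]
Both $X$ and $X_0$ are cones, and $X\setminus X_0\simeq\Gm^2$. So the two terms have total dimensions $1$ and $3$, and the cofiber is not zero.

For $m=2$, the blow-up of the origin of $\A^3$ gives the bound $n>2$ in Remark \ref{bound}. That bound is therefore sharp.
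\end{ex}

The second example shows that the whole of $\Sing(X,s^n)$ can be too large for every $n\geq2$.

\begin{ex}\label{large}
Let $Y=\Spec\CC[[x]][z]$, $G=z^2-x^2$, $f=x$ and $X=\{G=0\}$. Let $n\geq2$. By Lemma \ref{orlov}(1), $\Sing(X,x^n)$ is the kernel of the restriction from $\Sing(\overline H)$ to the fiber $u=0$. Perfectness at a point is detected on the derived fiber at that point. So this kernel consists of the objects whose support misses $u=0$.

The singular locus of $\overline H$ is the projective line $L=\{x=z=0\}$, and closed subsets of $L$ missing $u=0$ are finite. Hence
\[
\Sing(X,x^n)\simeq\bigoplus_{\tau\in L(\CC),\ u(\tau)\neq0}\Sing(\overline H)_\tau.
\]
By \eqref{star} on the regular scheme $\PP^1_Y$, the summand at $\tau$ has realization $\Gamma_\tau\Phimi_{(\PP^1_Y,\,vG+ux^n)}(\Ql(\beta))[-1]$.

At all but at most two points of $L$, the equation of $\overline H$ is \'etale locally $(z-x')(z+x')$, where $x'=x\sqrt{1-ux^{n-2}}$. There $\overline H$ has two smooth branches crossing along $L$. By purity, $\Phimi(\Ql)$ is supported on $L$, with non-zero locally constant cohomology.

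So the realization of $\Sing(X,x^n)$ is an infinite sum of non-zero $\Ql(\beta)$-modules supported at one point. In contrast, the stalks of $\Phimi_{(X,x^n)}(\Ql(\beta))$ are finite-dimensional in each degree. Thus \eqref{star} fails for $(X,x^n)$, and by Proposition \ref{gysin} the functor \eqref{dev} is not a motivic equivalence.
\end{ex}

\begin{rmk}\label{BPremark}
For $n=2$, the pair $(X,x^2)$ of Example \ref{large} is $(T\times_ST,\pi)$, where $S=\Spec\CC[[\pi]]$ and $T=\Spec\CC[[\sqrt\pi]]$. The computation is therefore incompatible with \cite[Theorem A]{BP} as stated there. That theorem concerns a regular proper $S$-scheme and a finite extension $T\to S$. It identifies the realization of the relative singularity category of the base change with the vanishing cohomology invariant under the inertia group of $T$. Corollary \ref{trait}, applied over $T$, does provide a dg category with that realization.
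\end{rmk}

\begin{thebibliography}{BRTV}
\small
\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner, J.~Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. 216 (2019).
\bibitem[Av]{Av} L.~Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Birkh\"auser, 1998.
\bibitem[Ba]{Ba} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. 151 (2015).
\bibitem[BP]{BP} D.~Beraldo, M.~Pippi, \emph{Non-commutative nature of $\ell$-adic vanishing cycles}, arXiv:2302.10120.
\bibitem[BRTV]{BRTV} A.~Blanc, M.~Robalo, B.~To\"en, G.~Vezzosi, \emph{Motivic realizations of singularity categories and vanishing cycles}, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).
\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
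\bibitem[Co]{Co} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\mathbb R$}, Adv. Math. 39 (1981).
\bibitem[Ef1]{Ef1} A.~Efimov, \emph{Cyclic homology of categories of matrix factorizations}, arXiv:1212.2859.
\bibitem[Ef2]{Ef2} A.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.
\bibitem[EP]{EP} A.~Efimov, L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).
\bibitem[GL]{GL} T.~Goodwillie, S.~Lichtenbaum, \emph{A cohomological bound for the h-topology}, Amer. J. Math. 123 (2001).
\bibitem[Go]{Go} R.~Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem[Hu]{Hu} R.~Huber, \emph{A finiteness result for direct image sheaves on the \'etale site of rigid analytic varieties}, J. Algebraic Geom. 7 (1998).
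\bibitem[ILO]{ILO} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem[It]{It} K.~Ito, \emph{Uniform local constancy of \'etale cohomology of rigid analytic varieties}, arXiv preprint, 2020.
\bibitem[Kh]{Kh} A.~Khan, \emph{Algebraic K-theory of quasi-smooth blow-ups and cdh descent}, Ann. H. Lebesgue 3 (2020).
\bibitem[KR]{KR} A.~Krishna, C.~Ravi, \emph{Algebraic K-theory of quotient stacks}, Ann. K-Theory 3 (2018).
\bibitem[LT]{LT} M.~Land, G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem[Or]{Or} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
\bibitem[Pi1]{Pi1} M.~Pippi, \emph{Cat\'egories des singularit\'es, factorisations matricielles et cycles \'evanescents}, thesis, arXiv:2006.06301.
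\bibitem[Pi2]{Pi2} M.~Pippi, \emph{Motivic and $\ell$-adic realizations of the category of singularities of the zero locus of a global section of a vector bundle}, arXiv:2009.13359.
\bibitem[Pi3]{Pi3} M.~Pippi, \emph{On some (co)homological invariants of coherent matrix factorizations}, arXiv:2011.14740.
\bibitem[Qu]{Qu} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973.
\bibitem[Ra]{Ra} M.~Raynaud, \emph{Flat modules in algebraic geometry}, Compos. Math. 24 (1972).
\bibitem[TT]{TT} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.
\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Homology of schemes}, Selecta Math. 2 (1996).
\end{thebibliography}

\end{document}
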